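# Freezing of the stochastic Ising model with plastic interactions in infinite volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Ising model with Hebbian coupling constants introduced by Pechersky, Via and Yambartsev. They proved that it is transient on a finite graph and sketched a proof that its spins freeze. We show that freezing persists in infinite networks, for every plasticity rate and every temperature. This holds on $\mathbb Z^d$ for all $d$, and on every local limit of finite graphs of bounded degree. For $d\le3$ the last flip time of a spin has an exponential tail, and a torus of side $m$ freezes in a time of order $\log m$. Both orders are optimal. For fast plasticity the tail is exponential on every graph of bounded degree.

## 1. Introduction

A memory is commonly thought to be stored in the strengths of the synapses within a group of neurons. Hebb [1] suggested how these strengths could be acquired: a synapse grows when the two cells it joins are active together. This rule is a positive feedback, since activity shapes the synapses and the synapses then favour the same activity. A basic question is whether the feedback locks a noisy network into one pattern, and how the time needed depends on the size of the network.

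In Hopfield's model [2] the neurons are Ising spins and the couplings are prescribed. Spins and couplings that evolve together have been studied by mean-field methods, for instance in [3]. Pechersky, Via and Yambartsev [4] introduced a Markov process in which the spins follow Glauber dynamics and the couplings make Hebbian steps. On a finite graph they proved transience with a Lyapunov function, and they sketched an argument that the spins eventually stop flipping. That argument waits until all the local fields are large at once. It gives no estimate of the freezing time and does not apply to an infinite graph. We know of no later result on either question for this model.

The closest results in infinite volume concern couplings that do not respond to the spins. They treat zero temperature [5, 6] or a prescribed cooling schedule [7]. Cooling alone does not force freezing: at zero temperature, every spin of the ferromagnet on $\mathbb Z^2$ with a symmetric random start flips infinitely often [5].

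Here we prove that the plastic model freezes on $\mathbb Z^d$ for all $d$ and all values of the parameters. For $d\le 3$ we prove that it does so exponentially fast, again for all values of the parameters. The starting observation is that, once the times of the synaptic updates are fixed, a change of variables gives this transient process a finite invariant product measure.

Several tools are adapted from elsewhere. Lemma 1 is a fluctuation relation of the type of Crooks [8], and thermodynamic bounds for other learning models appear in [9]. Bounding flips by an energy per site is the method of [5]. The use of noise in the couplings to exclude nearly neutral flips resembles the smoothed analysis of local search [10]. The comparison with bootstrap percolation follows [6], and the perimeter and double-layer arguments are classical in that subject (see [11, 12]).

Section 2 defines the process. Section 3 treats finite graphs (Theorem 1), infinite volume (Theorem 2), fast plasticity (Theorem 3), dimensions $d\le3$ (Theorem 4) and the limiting couplings (Theorem 5). Section 4 comments on the results and on what remains open.

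## 2. Model

Let $G=(V,E)$ be a simple graph whose degrees lie between $1$ and $\Delta$. If $G$ is finite, put $n=|V|$. Each vertex carries a spin $\sigma_v\in\{-1,1\}$ and each edge a coupling $J_e\in\mathbb Z$. Set
$$x_e=J_e\sigma_u\sigma_v\quad(e=uv),\qquad \eta_v=\sum_{e\ni v}x_e,\qquad \varphi(\eta)=\frac1{1+e^{2\beta\eta}}.$$
The spin at $v$ flips at rate $\varphi(\eta_v)$, and $J_{uv}$ jumps to $J_{uv}+\sigma_u\sigma_v$ at rate $\nu$. Here $\beta,\nu>0$. Initially $J\equiv0$ and the spins are arbitrary. The model of [4] is the case $\beta=1$, and its variant with steps of size $B$ is the case $\beta=B$. We have
$$\varphi(-\eta)=e^{2\beta\eta}\varphi(\eta),\qquad \varphi(\eta)\le e^{-2\beta\eta^+}\le e^{-a\eta}\quad(0\le a\le2\beta).\tag{1}$$

We build the process from independent Poisson clocks. The edge $e$ has a clock $N_e$ of rate $\nu$, and each ring increases $x_e$ by one. The vertex $v$ has a clock of rate $1$ whose rings carry independent uniform labels in $[0,1]$. At a ring with label at most $\varphi(\eta_v)$ the spin flips, which reverses $x_e$ for all $e\ni v$. The value of $\eta_v$ *at a flip* means its value just before the flip.

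Let $\tau_v\in[0,\infty]$ be the supremum of the flip times of $v$, with $\sup\emptyset=0$. Let $B(s,t]$ be the set of vertices that flip during $(s,t]$.

A *chain of length $k$ from $v$ before time $t$* is a walk $v=v_0,v_1,\dots,v_k$ together with times $t\ge s_1>\dots>s_k$ such that the clock of $v_i$ rings at $s_i$. Such a chain exists with probability at most $(\Delta t)^k/k!$. Chains control the spread of influence.

**Locality.** Run the process with the same clocks on $G$ and on the subgraph induced by $\Lambda\subset V$. Suppose that $v$ and its neighbours lie in $\Lambda$. If the flips of $v$, or the values of $x_e$ for some $e\ni v$, differ by time $t$, then a chain from $v$ before time $t$ reaches the inner boundary of $\Lambda$.

Indeed, $x_e$ is determined by $N_e$ and the flips of the endpoints of $e$. So the first discrepancy at an interior vertex occurs at one of its rings and is preceded by a discrepancy at a neighbour. Locality defines the process on an infinite graph as a limit over finite subgraphs.

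Let $R_e(t)$ count the rings of $N_e$ up to time $t$ that occur while $x_e<0$. These are exactly the updates that decrease $|J_e|$. Thus
$$|x_e|=N_e-2R_e,\qquad D_e:=\frac{N_e-x_e}{2}=R_e+x_e^-\in\{0,\dots,N_e\}.\tag{2}$$
Write $\|z\|=\sum_e z_e$ for $z\in\mathbb Z_+^E$. The vector $D$ has two properties on which everything rests. *It does not change when an edge clock rings, and a flip at $v$ changes $\|D\|$ by $\eta_v$.*

In a *pinned system*, each vertex has a deterministic time in $[0,\infty]$ after which its clock is ignored. The original process is a special case.

Unless stated otherwise, $c,C$ are positive constants that depend only on $\Delta,\nu,\beta$ and the exponent $\gamma$ of Theorem 2. We use the standard fact that a vertex lies in at most $(3\Delta)^k$ connected sets of $k$ vertices.

## 3. Results

We begin with an explicit bound on finite graphs. We then remove its dependence on the volume, first on average and then at each vertex.

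**Theorem 1.** *Let $G$ be finite, let $0<a<\beta$, and put $\lambda_v=\nu\deg(v)(1-e^{-a})$. Then*
$$\mathbb P(\tau_v>t)\le \lambda_v^{-1}\bigl(1-e^{-2(\beta-a)}\bigr)^{-|E|}e^{-\lambda_vt}.$$

The proof conditions on the edge clocks. Let $\mathcal G_s$ be generated by the edge clocks at all times and by the labelled vertex clocks up to time $s$.

**Lemma 1.** *In a finite pinned system, for $s\le t$ and $z\in\mathbb Z_+^E$,*
$$\mathbb P(D(t)=z\mid\mathcal G_s)\le e^{2\beta(\|D(s)\|-\|z\|)}.\tag{3}$$
*If $K>0$ and $F(s,t]$ counts the flips in $(s,t]$ with $\eta_v\le-K$, then*
$$\mathbb E\bigl[e^{\beta KF(s,t]}\mathbf 1\{D(t)=z\}\mid\mathcal G_s\bigr]\le \exp\bigl(2\beta(\|D(s)\|-\|z\|)+n(t-s)e^{-\beta K}\bigr).\tag{4}$$

*Proof.* Given $\mathcal G_s$, the process $D$ is a time-inhomogeneous Markov chain on the finite sets $\{z:0\le z_e\le N_e(t)\}$. Let $g_t(z)$ be $e^{2\beta\|z\|}$ times the left side of (4). At a ring of an edge clock, $g_t$ is only extended by zero to the new states.

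Let $z^v$ be the result of flipping $v$ in the state $z$, and evaluate $\eta_v$ at $z$. Then $\|z^v\|=\|z\|+\eta_v$, and the jump from $z^v$ to $z$ has rate $\varphi(-\eta_v)$. By (1), the forward equation between edge rings is
$$\frac{d}{dt}g_t(z)=\sum_{v\text{ unpinned}}\varphi(\eta_v)\Bigl(e^{\beta K\mathbf 1\{\eta_v\ge K\}}g_t(z^v)-g_t(z)\Bigr).$$
This linear system has nonnegative off-diagonal coefficients and row sums at most $ne^{-\beta K}$. Hence $\max g_t\le \exp(n(t-s)e^{-\beta K})\max g_s$, which is (4). Without the weight $e^{\beta KF}$ the row sums vanish, and we get (3). $\Box$

Nothing about the evolution before time $s$ was used, except that $D(s)$ is $\mathcal G_s$-measurable and $0\le D_e(s)\le N_e(s)$.

**Proof of Theorem 1.** By (1) and (2), $\varphi(\eta_v)\le\exp(2a\|D\|-a\sum_{e\ni v}N_e)$. Apply (3) with $s=0$, sum over $z$, and then average over the edge clocks. This gives
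$$\mathbb E\,\varphi(\eta_v(r))\le\bigl(1-e^{-2(\beta-a)}\bigr)^{-|E|}e^{-\lambda_vr}.$$
The integral of the left side over $r>t$ is the expected number of flips of $v$ after time $t$. $\Box$

**Remark 1.** Theorem 1 proves the freezing statement sketched in [4, Theorem 2], and with it the escape of the couplings to infinity. Its constant is exponential in the volume, so infinite graphs need a further argument.

Call a random rooted graph $(G,o)$ a *local limit* if it is the Benjamini–Schramm limit [13] of finite graphs with degrees between $1$ and $\Delta$. This means that, for every radius, the ball around a uniformly chosen vertex converges in law to the ball around $o$. The lattices $\mathbb Z^d$ and the regular trees are examples.

**Theorem 2.** *Let $\nu,\beta>0$ and $\gamma\in[1/4,1/2)$. On every finite graph, for $t\ge1$,*
$$\sum_v\mathbb P(\tau_v>t)\le \frac{Cn}{t^{1+\gamma}},\qquad \sum_e\mathbb E\,x_e^-(t)\le\frac{Cn}{t},\qquad\sum_e\mathbb E\,R_e(\infty)^2\le Cn.\tag{5}$$
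*On every local limit, almost surely each spin flips finitely often, and $\mathbb P(\tau_o>t)\le Ct^{-1-\gamma}$.*

The idea is that at a late time the fluctuations of the edge clocks make nearly neutral flips rare. Activity can then spread only by dissipating energy, and Lemma 1 limits how much energy the thermal noise can return.

Fix $s\ge0$ and put $y_e(r)=|x_e(s)|+N_e(r)-N_e(s)$. For an integer $j\ge1$, call $w$ *$j$-resonant* if, for some signs $\varepsilon_e=\pm1$,
$$\Bigl|\sum_{e\ni w}\varepsilon_e\,y_e(s+j)\Bigr|\le(1+2\Delta+4\nu\Delta)j^\gamma.$$
Fix an integer $M\ge 11(\Delta+1)/(1/2-\gamma)$. For an integer $\ell\ge1$, call $v$ *$(s,\ell)$-exceptional* if one of the following holds for some $j\ge\ell$.

- (E1) The vertex $v$ lies in a connected set of $M$ vertices that are all $j$-resonant.
- (E2) Some edge with an endpoint within distance $M$ of $v$ rings at most $3j^\gamma$ times in $(s,s+j]$, or more than $4\nu j^\gamma$ times in $(s+j,s+j+2j^\gamma]$.

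**Lemma 2.** *Consider a finite pinned system.*

*(a) Each vertex is $(s,\ell)$-exceptional with probability at most $C\ell^{-10}$.*

*(b) Let $1\le K\le\ell^\gamma$, let $s+\ell\le r_0<t\le\infty$, and put $r_i=r_0+iK$. Call $w$ marked if at least one of the following holds:*

- *(M1) $R_e(t)-R_e(s)\ge K$ for some $e\ni w$;*
- *(M2) $w$ flips during $(r_0,t]$ with $|\eta_w|\ge K$;*
- *(M3) $x_e(r_i)<0$ for some $e\ni w$ and some $r_i<t$;*
- *(M4) $w$ is $(s,\ell)$-exceptional.*

*Then every vertex of $B(r_0,t]$ is within distance $M$ of a marked vertex.*

*Proof.* (a) Given all clocks up to time $s$, the variables $y_e(s+j)$ are independent shifted Poisson variables with parameter $\nu j$. Their atoms are at most $Cj^{-1/2}$. So a vertex is $j$-resonant with conditional probability at most $Cj^{\gamma-1/2}$, independently for pairwise nonadjacent vertices. Any $M$ vertices include at least $M/(\Delta+1)$ pairwise nonadjacent ones. For fixed $j$, (E1) therefore has probability at most $Cj^{-11}$. By Poisson tail bounds, (E2) has probability at most $Ce^{-cj^\gamma}$. Sum over $j\ge\ell$.

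(b) Suppose that $v$ flips during $I=(r_i,\min(r_{i+1},t)]$ and that no vertex within distance $M$ of $v$ is marked. Put $j=\lfloor r_i-s\rfloor\ge\ell$, so that $I\subset(s+j,s+j+2j^\gamma]$.

If a vertex $w$ within distance $M$ of $v$ flips at a time $r\in I$, then $|\eta_w(r-)|<K$. By (2), also
$$\bigl||x_e(r-)|-y_e(s+j)\bigr|\le4\nu j^\gamma+2K\qquad(e\ni w).$$
Thus $w$ is $j$-resonant. Since (E1) fails at $v$, the component of $v$ in the set of vertices that flip during $I$ has fewer than $M$ vertices.

Let $w$ be the first vertex of this component to flip during $I$, say at time $r$. Neither $w$ nor a neighbour flips in $(r_i,r)$. As $w$ is unmarked and (E2) fails at $v$, each $e\ni w$ satisfies
$$x_e(r-)\ge x_e(r_i)=|x_e(r_i)|\ge N_e(r_i)-N_e(s)-2K\ge K.$$
So $w$ satisfies (M2), a contradiction. $\Box$

On a finite graph define
$$\rho(t)=\mathbb E\|R(t)\|,\qquad U(t)=\sum_e\mathbb E\,x_e^-(t),\qquad\Phi(t)=\rho(t)+U(t)=\mathbb E\|D(t)\|,$$
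and put $\bar\rho(t)=\rho(2t)-\rho(t/2)$. Note that $\rho'=\nu p$, where $p(t)=\sum_e\mathbb P(x_e(t)<0)$.

**Lemma 3.** *There is a constant $t_0$ such that, for $t\ge t_0$ and $t\le r\le r'\le2t$,*
$$\mathbb E|B(t,2t]|\le Ct^{-\gamma}\bar\rho(t)+Cnt^{-10},\tag{6}$$
$$\Phi(r')-\Phi(r)\le Ct^{-1/5}\bar\rho(t)+Cnt^{-9}.\tag{7}$$

*Proof.* Put $K=t^\gamma/8$. Define $q(0)=1-t^{-10}$ and $q(k)=t^{-10}/(4k^2)$ for integers $k\ne0$. Then $\sum_kq(k)\le1$. For $r\le r'\le2t$, inequality (4) gives
$$\mathbb E\Bigl[e^{2\beta(\|D(r')\|-\|D(r)\|)+\beta KF(r,r']}\prod_eq\bigl(D_e(r')-D_e(r)\bigr)\Bigr]\le\exp(2nte^{-\beta K}).$$
At most $\Delta|B(r,r']|$ of the increments $D_e(r')-D_e(r)$ are nonzero. Each is bounded in absolute value by the Poisson variable $N_e(2t)$. Jensen's inequality therefore yields
$$2\beta\bigl(\Phi(r')-\Phi(r)\bigr)+\beta K\,\mathbb EF(r,r']\le C\log t\;\mathbb E|B(r,r']|+Cnt^{-10}.\tag{8}$$
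The last term also absorbs the contribution of the events $N_e(2t)>t^2$.

Averaging over $r_0\in[3t/4,t]$, we find a deterministic $r_0$ for which the grid $r_i=r_0+iK$ satisfies
$$t\,p(r_0)+K\sum_{i:\,r_i<2t}p(r_i)\le C\bar\rho(t).$$
Since $x_e^-\le N_e$, it follows that $U(r_0)\le2\nu t\,p(r_0)+Cnt^{-10}\le C\bar\rho(t)+Cnt^{-10}$.

Write $b=\mathbb E|B(r_0,2t]|$ and $f=\mathbb EF(r_0,2t]$. Apply Lemma 2 with $s=t/2$, $\ell=\lfloor t/4\rfloor$ and final time $2t$. The expected number of flips with $\eta_v\ge K$ is at most $2nte^{-2\beta K}$. Counting the marked vertices gives
$$b\le C\bigl(\bar\rho(t)/K+f+nt^{-10}\bigr).$$
On the other hand $\Phi(r_0)-\Phi(2t)\le U(r_0)$, so (8) gives
$$Kf\le C\bigl(b\log t+\bar\rho(t)+nt^{-10}\bigr).$$
Since $(\log t)/K\to0$, these two inequalities imply (6) for large $t$. Inserting (6) into (8) gives (7). $\Box$

**Proof of Theorem 2.** Put
$$S(t)=\nu^{-1}\sum_e\mathbb ER_e(t)^2,\qquad\Psi(t)=S(t)+tU(t).$$
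When $x_e<0$ we have $2R_e=N_e-x_e^-$. Together with a Poisson tail bound, this gives
$$S'(r)=\sum_e\mathbb E\bigl[(2R_e(r)+1)\mathbf 1\{x_e(r)<0\}\bigr]\le(r+r^{3/4})\rho'(r)-U(r)+Cnr^{-10}.$$
Let $t_0\le t\le t'\le2t$. Integrating $r\rho'(r)$ by parts, we obtain
$$\Psi(t')-\Psi(t)\le t\bigl(\Phi(t')-\Phi(t)\bigr)+\int_t^{t'}\bigl(\Phi(t')-\Phi(r)\bigr)dr+Ct^{3/4}\bar\rho(t)+Cnt^{-9}.$$
Put $h(t)=t(\rho(2t)-\rho(t))$. Then $h(t)\le tU(t)+t(\Phi(2t)-\Phi(t))$ and $t\bar\rho(t)=h(t)+2h(t/2)$. By (7),
$$\max\{\Psi(t'),h(t)\}\le\Psi(t)+Ct^{-1/5}\bigl(h(t)+2h(t/2)+n\bigr).\tag{9}$$

Let $\mu(t)=\max\{\Psi(t),h(t/2)/2,n\}$, and increase $t_0$ so that $Ct_0^{-1/5}\le1/7$ in (9). Then (9) first gives $h(t)\le2\mu(t)$. It then shows that $\Psi(t')$ and $\mu(2t)$ are both at most $(1+7Ct^{-1/5})\mu(t)$.

By (2), $\mu(t_0)\le Cn$ and $\Psi\le Cn$ on $[0,t_0]$. The product of the factors $1+7Ct^{-1/5}$ over $t=2^kt_0$ converges. Hence $\sup_t\Psi(t)\le Cn$, which gives the last two bounds in (5). We also get $h(2^kt_0)\le Cn$ for all $k$, so $\rho(\infty)-\rho(t)\le Cn/t$. Summing (6) over $t,2t,4t,\dots$ gives the first bound in (5).

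Finally, fix a radius $k$ and times $1\le t<t'$. In a finite graph, the probability that some vertex within distance $k$ of a uniform root flips during $(t,t']$ is at most $(\Delta+1)^kCt^{-1-\gamma}$. By locality this bound passes to a local limit. Let $t'\to\infty$. The case $k=0$ is the tail bound, and letting $t\to\infty$ for each $k$ shows that every spin freezes. $\Box$

We now turn to exponential tails. The first result needs no assumption on the geometry.

**Theorem 3.** *For every $\Delta$ and $\beta$ there is $\nu_0$ with the following property. If $\nu\ge\nu_0$, then $\mathbb P(\tau_v>t)\le Ce^{-ct}$ at every vertex of every graph, finite or infinite, with degrees between $1$ and $\Delta$.*

Let $\mathcal C_T(v)$ be the component of $v$ in $\{w:\tau_w>T\}$, taken to be empty if $\tau_v\le T$. The next two lemmas hold for every $\nu>0$.

**Lemma 4.** *Let $G$ be finite, and suppose that $\mathbb P(|\mathcal C_T(v)|>k)\le C_1e^{-c_1k}$ for all $k$. Then $\mathbb P(\tau_v>t)\le Ce^{-ct}$, with constants that depend only on $C_1,c_1,T,\Delta,\nu,\beta$.*

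*Proof.* Let $A\ni v$ be connected with $|A|=k$, and let $G_A$ be the graph formed by the edges that meet $A$. Start a process on $G_A$ at time $T$ from the true values $x_e(T)$, with the same clocks and with all vertices outside $A$ pinned. On the event $\mathcal C_T(v)=A$ it agrees with the true process.

Fix an edge $e_0\ni v$. Apply (3) to the new process with $s=T$, and use (1) with $a=\beta/2$. For $r\ge T$ we get
$$\mathbb E\varphi(\eta_v(r))\le(1-e^{-\beta})^{-\Delta k}\,\mathbb E\exp\Bigl(2\beta\sum_{e\in G_A}N_e(T)-\tfrac\beta2\bigl(N_{e_0}(r)-N_{e_0}(T)\bigr)\Bigr)\le C^ke^{-cr}.$$
Thus $\mathbb P(\tau_v>t,\ \mathcal C_T(v)=A)\le C^ke^{-ct}$ for $t\ge T$. It follows that
$$\mathbb P(\tau_v>t)\le\mathbb P(|\mathcal C_T(v)|>\varepsilon t)+\sum_{k\le\varepsilon t}(3\Delta C)^ke^{-ct}.$$
Choose $\varepsilon$ small. $\Box$

In a finite pinned system, let $H$ be the total number of flips and let $Z$ be the sum of $\eta_v^+$ over all flips. Put
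$$g(x)=e^{-\beta x^+},\qquad X=\sum_e\int_0^\infty g(x_e(t))\,dt.$$

**Lemma 5.** *There are $\theta>0$ and $C_0\ge1$, depending only on $\beta$, such that*
$$\mathbb Ee^{\beta\|R(\infty)\|}\le C_0^{|E|},\qquad\mathbb Ee^{\theta\nu X}\le C_0^{|E|},\qquad\mathbb E\exp(\lambda H+\beta Z-2e^\lambda X)\le1\quad(\lambda\ge0).$$

*Proof.* By (3), $\mathbb Ee^{\beta\|D(t)\|}\le(1-e^{-\beta})^{-|E|}$. Since $R\le D$, the first bound follows by monotone convergence.

Let $Y$ be the sum of $g(x_e(t-))$ over all edges $e$ and all rings $t$ of $N_e$. The rings with $x_e<0$ contribute $\|R(\infty)\|$. A ring with $x_e=k\ge0$ moves $|x_e|$ from $k$ to $k+1$. The number of such steps exceeds the number of reverse steps by at most one. Hence
$$Y\le2\|R(\infty)\|+|E|/(1-e^{-\beta}).$$
Put $\theta=(1-e^{-\beta/2})/2$. By concavity, $1-e^{-\beta g/2}\ge2\theta g$. The exponential supermartingale of the edge clocks then gives $\mathbb Ee^{2\theta\nu X-\beta Y/2}\le1$. By Cauchy–Schwarz, $\mathbb Ee^{\theta\nu X}\le(\mathbb Ee^{\beta Y/2})^{1/2}$, and the second bound follows.

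For the third bound, note that
$$\varphi(\eta_v)e^{\beta\eta_v^+}\le g(\eta_v)\le\sum_{e\ni v}g(x_e).$$
The last inequality is clear if some $x_e\le0$, and otherwise it follows from $\eta_v\ge x_e$. So the exponential compensator of $\lambda H+\beta Z$, which is the time integral of $\sum_{v\text{ unpinned}}\varphi(\eta_v)(e^{\lambda+\beta\eta_v^+}-1)$, is at most $2e^\lambda X$. $\Box$

**Proof of Theorem 3.** Let $G$ be finite and $\nu\ge1$. If $\mathcal C_0(v)=A$ with $|A|=k$, then the system on $G_A$, pinned outside $A$ from time $0$, has $H\ge k$. Split according to whether $X>k/\sqrt\nu$, and use Lemma 5 with $e^\lambda=\sqrt\nu$. This gives
$$\mathbb P(H\ge k)\le\bigl(C_0^\Delta e^{-\theta\sqrt\nu}\bigr)^k+\bigl(e^2/\sqrt\nu\bigr)^k.$$
For large $\nu$, the sum over the at most $(3\Delta)^k$ choices of $A$ is exponentially small in $k$. Lemma 4 applies with $T=0$. Its constants do not depend on $G$, so locality extends the bound to infinite graphs. $\Box$

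The next theorem is the main result. It removes the restriction on $\nu$ in dimensions at most three.

**Theorem 4.** *Let $d\le3$ and $\nu,\beta>0$. There are $c,C>0$ such that, on $\mathbb Z^d$ and on every torus $(\mathbb Z/m\mathbb Z)^d$ with $m\ge3$,*
$$ce^{-Ct}\le\mathbb P(\tau_v>t)\le Ce^{-ct}\qquad(t\ge0).$$
*On the torus, $\mathbb P(c\log m\le\max_v\tau_v\le C\log m)\to1$ as $m\to\infty$.*

By Lemma 4 we need to control $\mathcal C_T(v)$ for a single large $T$. We show that late flips are very unlikely to occupy a positive fraction of a region (Lemma 6). We then show that a large cluster is forced to do so (Lemmas 7 and 8).

**Lemma 6.** *For every $\delta>0$ there is $T_0=T_0(\delta,\Delta,\nu,\beta)$ such that, in every finite pinned system and for $T\ge T_0$,*
$$\mathbb P\bigl(|\{v:\tau_v>T\}|\ge\delta n\bigr)\le e^{-10n}.$$

*Proof.* By Lemma 5 there is $C_1$ such that $\|R(\infty)\|+X+Z\le C_1n$ with probability at least $1-e^{-11n}$. Work on this event. The sum of $\eta_v$ over the flips up to any time $t$ is $\|D(t)\|\ge0$. So the sum of $|\eta_v|$ over all flips is at most $2Z$.

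Use Lemma 2 with $\gamma=1/4$, $s=0$, $t=\infty$ and $\ell=\lfloor T/2\rfloor$. Put $\delta'=\delta/(2(\Delta+1)^M)$ and $K=\max(1,2C_1/\delta')$, and take $T$ large. Part (b) holds for each trajectory, so $r_0$ may depend on the trajectory. By averaging, some $r_0\in[T-K,T]$ satisfies
$$\sum_i|\{e:x_e(r_i)<0\}|\le X/K.$$
Conditions (M1)–(M3) then mark at most $2C_1n/K\le\delta'n$ vertices. If at least $\delta n$ vertices flip after $T$, there must be at least $\delta'n$ exceptional vertices.

For $s=0$, whether $v$ is exceptional depends only on the clocks of edges with an endpoint within distance $M$ of $v$. These events are independent for vertices at mutual distance greater than $2M+1$. By Lemma 2(a), the probability of having $\delta'n$ exceptional vertices is at most
$$2^n\bigl(C\ell^{-10}\bigr)^{\delta'n/(\Delta+1)^{2M+1}}.$$
This is at most $e^{-11n}$ for large $T$. $\Box$

For the rest of the proof of Theorem 4, $G$ is $\mathbb Z^d$ or a torus, with $d\le3$. Call $v$ a *$T$-seed* if one of the following holds.

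- (S1) $D_e(T)>\nu T/14$ for some $e\ni v$.
- (S2) At some time $t\ge T$, either $|N_e(t)-\nu t|>\nu t/14$ for some $e\ni v$, or the clock of $v$ rings with a label at most $e^{-2\beta\nu t}$.

Tori are edge-transitive, so (5) bounds each of its terms separately. By locality the same bounds hold on $\mathbb Z^d$:
$$\mathbb P(\tau_v>T)\le CT^{-5/4},\qquad\mathbb Ex_e^-(T)\le C/T,\qquad\mathbb ER_e(\infty)^2\le C.\tag{10}$$
Condition (S2) has probability at most $Ce^{-cT}$. Hence (2), (10) and Markov's inequality give
$$\mathbb P(v\text{ is a }T\text{-seed})\le CT^{-2}.\tag{11}$$

Away from seeds, activity spreads as in bootstrap percolation:

> $(*)$ If $v$ is not a $T$-seed and its first flip after $T$ occurs at time $t$, then at least $d$ of its neighbours flip during $(T,t)$.

Suppose not. Then at least $d+1$ edges at $v$ have $D_e(t-)=D_e(T)$, and so $x_e(t-)\ge\frac{11}{14}\nu t$. The other edges have $x_e(t-)\ge-\frac{15}{14}\nu t$. Thus $\eta_v(t-)\ge\frac{26-4d}{14}\nu t\ge\nu t$. The flip would need a label at most $e^{-2\beta\nu t}$, which proves $(*)$.

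**Lemma 7.** *On $\mathbb Z^d$ with $d\le3$, let $\Pi_T=\{1,\dots,\lceil300T\rceil\}^{d-1}\times\{0\}$. Then*
$$\liminf_{T\to\infty}\mathbb P(\Pi_T\text{ contains a }T\text{-seed})=0.$$

*Proof.* For $d\le2$ this follows from (11). Let $d=3$. Put $\Pi=\Pi_{2T}$ and $B=B(T,2T]$.

On a torus, add the vertices of $B$ in the order of their first flips after $T$. By $(*)$, adding a vertex that is not a $T$-seed does not increase the size of the edge boundary. Adding a seed increases it by at most $6$. By (11) and symmetry, a given edge lies in the boundary of $B$ with probability at most $CT^{-2}$. By locality this also holds on $\mathbb Z^3$.

Let $W$ consist of the vertices of $\Pi$ that are $T$-seeds, lie in $B$, or have a neighbour in $B$. We claim that $|W|$ is tight as $T\to\infty$. The number of seeds in $\Pi$ is tight by (11).

The $\ell^\infty$-neighbourhood of $\Pi$ of radius one consists of three squares. In any one of them, the number $b$ of edges of the square that join $B$ to its complement has bounded mean. At most $b$ rows and $b$ columns meet both $B$ and its complement. If $b$ is smaller than the side of the square, the remaining rows and columns cross one another. They therefore lie all in $B$ or all outside $B$. Thus either $B$ or its complement has at most $b^2$ points in the square. The second case has vanishing probability, because by (10) the square contains $o(T^2)$ points of $B$ on average. This proves the claim.

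If $v\in\Pi\setminus W$, then $D_e$ is constant on $[T,2T]$ for all $e\ni v$. So $v$ is not a $t$-seed for any $t\in[T,2T]$.

Fix $0<\delta<\nu/14$. Since $\mathbb ER_e(\infty)^2<\infty$, we have $\mathbb P(R_e(\infty)>\delta T)=o(T^{-2})$. Let $I_e$ be the total time during which $x_e<0$. The exponential supermartingale of $R_e$ gives $\mathbb E\exp(\nu(1-e^{-1})I_e-R_e(\infty))\le1$. Hence
$$\mathbb P\bigl(R_e(\infty)\le\delta T,\ \nu I_e>4\delta T\bigr)\le e^{-\delta T}.$$
So, with probability tending to one, every edge that meets $\Pi$ has $R_e(\infty)\le\delta T$ and $\nu I_e\le4\delta T$, and no vertex of $\Pi$ satisfies (S2).

On this event, a $t$-seed in $\Pi$ with $t\in[T,2T]$ lies in $W$ and has an incident edge with $x_e(t)<0$. The fraction of times $t\in[T,2T]$ at which $\Pi$ contains a $t$-seed is then at most $24\delta|W|/\nu$. Since $|W|$ is tight and $\delta$ is arbitrary, this fraction tends to zero in probability, and hence in mean. As $\Pi_t\subset\Pi$,
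$$\frac1T\int_T^{2T}\mathbb P(\Pi_t\text{ contains a }t\text{-seed})\,dt\to0.\qquad\Box$$

**Lemma 8.** *For each $j\ge0$ there is $\kappa_j>0$ with the following property. Let $A\subset\mathbb Z^j$, $f:A\to\mathbb R$ and $u\in A$, and let $r\ge1$ be an integer. Suppose that each $w\in A$ with $|w-u|_\infty<r$ has at least $j$ neighbours in $A$ with smaller values of $f$. Then $A$ has at least $\kappa_jr^j$ points $w$ with $|w-u|_\infty\le r$.*

*Proof.* We use induction on $j$. The cases $j=0$ and $r\le2$ are trivial.

A *double layer* in direction $i$ is a set $\{w:w_i\in\{2a,2a+1\}\}$ with $a\in\mathbb Z$. Project the part of $A$ in a double layer to $\mathbb Z^{j-1}$, and give each image point the least value of $f$ over its preimages. A minimizing preimage has at most one neighbour in direction $i$ with a smaller value. So, wherever the hypothesis holds for $A$, it holds for the projection with $j-1$ in place of $j$.

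Let $r\ge3$ and $r'=\lfloor r/2\rfloor$. Follow a path from $u$ along which $f$ decreases, until it reaches distance $r'$ from $u$. In some direction this path meets at least $r'/2$ double layers. In each of them, apply the induction hypothesis with radius $r'$ around the projection of a point of the path. This gives at least $\frac{r'}2\kappa_{j-1}(r')^{j-1}$ points of $A$ within distance $r$ of $u$. $\Box$

**Proof of Theorem 4.** We first prove the upper bound on large tori. Let $T$ be large and put $L=\lceil40T\rceil$. Cut each coordinate cycle into intervals with lengths in $[L,2L)$. This divides the torus into *blocks*. Two blocks are neighbours if they share a face. For a block $Q$, let $Q^{(i)}$ be the set of vertices within $\ell^\infty$-distance $iL$ of $Q$.

Call $Q$ *good* if both conditions below hold, and *bad* otherwise.

- (G1) No chain of length $L$ before time $T$ starts in $Q^{(2)}$.
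- (G2) In each coordinate direction, at most $L/10$ of the hyperplane sections of $Q^{(2)}$ contain a $T$-seed.

By locality, goodness depends only on the clocks in $Q^{(3)}$. Condition (G1) fails with probability at most $(6L)^32^{-L}$. For (G2), use Lemma 7, locality and Markov's inequality. We conclude that for every $\varepsilon>0$ there are arbitrarily large $T$ such that $\mathbb P(Q\text{ is bad})\le\varepsilon$ on all sufficiently large tori.

Write $\mathcal C=\mathcal C_T(v)$. Let $\mathcal Q$ be the smallest family of blocks that contains every block meeting $\mathcal C$ and every neighbour of each of its bad members. If it is nonempty, it is connected and contains the block of $v$. We show that
$$\mathbb P(|\mathcal Q|=k)\le2e^{-k}\qquad(k>54).\tag{12}$$
There are at most $18^k$ possible families of size $k$.

*Families with many bad blocks.* Each set $Q^{(3)}$ meets at most $13^3$ sets of the same form. So the probability that some possible family has more than $k/14$ bad members is at most $36^k\varepsilon^{k/(14\cdot13^3)}$. Fix $\varepsilon$ so that this is at most $e^{-k}$.

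*With few bad blocks, the cluster has positive density.* Suppose that $|\mathcal Q|=k$ and that at most $k/14$ members are bad. A member that misses $\mathcal C$ is a neighbour of a bad member. Hence at least $k/2$ members are good and meet $\mathcal C$. Let $Q$ be one of them.

Since $k/2>3^d$, the cluster is not contained in $Q^{(1)}$. So some path in $\mathcal C\cap Q^{(1)}$ meets at least $L/2$ disjoint double layers in one direction. By (G2), at least $2L/5$ of these contain no $T$-seed of $Q^{(2)}$.

Let $f$ be the time of the first flip after $T$, and project each of these double layers as in the proof of Lemma 8. By $(*)$, the projection of $\mathcal C$ satisfies the hypothesis of that lemma with $j=d-1$ and $r=L$, around the image of a point of the path. Therefore $|\mathcal C\cap Q^{(2)}|\ge\frac25\kappa_{d-1}L^d$.

Each vertex lies in at most $5^d$ of the sets $Q^{(2)}$. The set $\Lambda=\bigcup_{Q\in\mathcal Q}Q^{(1)}$ has at most $k(4L)^d$ vertices. It follows that
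$$|\mathcal C|\ge\delta|\Lambda|,\tag{13}$$
where $\delta>0$ depends only on $d$. We now fix $T\ge T_0(\delta,2d,\nu,\beta)$ such that bad blocks have probability at most $\varepsilon$.

*Positive density is unlikely.* No chain before time $T$ leads from $\mathcal C$ to the inner boundary of $\Lambda$. Indeed, such a chain must leave the union of the blocks of $\mathcal Q$. By the definition of $\mathcal Q$, it first does so from a good block. It then needs at least $L$ steps from that block, contrary to (G1).

For deterministic sets $A\subset\Lambda'$, consider the system on the subgraph induced by $\Lambda'$, with the same clocks and with $\Lambda'\setminus A$ pinned after time $T$. On the event $\{\Lambda=\Lambda',\ \mathcal C=A\}$, locality shows that this system agrees with the true process up to time $T$ on all edges that meet $A$. The agreement continues after $T$, because in neither system does an outside neighbour of $A$ flip. So every vertex of $A$ flips after $T$ in the pinned system.

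If $|A|\ge\delta|\Lambda'|$, this last event has probability at most $e^{-10|\Lambda'|}$ by Lemma 6. A family determines $\Lambda'$, and $|\Lambda'|\ge k$. There are then at most $2^{|\Lambda'|}$ choices of $A$. By (13), families with few bad blocks contribute at most $18^k(2e^{-10})^k\le e^{-k}$. This proves (12).

Since $|\mathcal C|\le(2L)^d|\mathcal Q|$, Lemma 4 gives the upper bound uniformly on large tori. Theorem 1 covers the finitely many remaining tori. Locality, applied to flips in $(t,t']$ and followed by $t'\to\infty$, gives the bound on $\mathbb Z^d$.

For the lower bound, suppose that no edge at $v$ rings before time $t$. Suppose also that the first later ring among the clocks of $v$ and its edges is a ring of $v$ with label at most $1/2$. Then $\eta_v=0$ at that ring and $v$ flips. This event has probability $e^{-2d\nu t}/(2+4d\nu)$.

These events are independent for pairwise nonadjacent vertices, and the torus has at least $m^d/7$ such vertices. Hence $\max_v\tau_v\ge c\log m$ with probability tending to one. The matching upper bound is a union bound. $\Box$

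Freezing determines the long-time behaviour of the couplings. The last theorem extends [4, Theorem 3] to infinite volume.

**Theorem 5.** *In each setting of Theorems 1–4, the limit $\sigma^\infty=\lim_{t\to\infty}\sigma(t)$ exists almost surely at every vertex. For every edge $e=uv$, $R_e(\infty)$ is finite and, for all large $t$,*
$$J_e(t)=\sigma_u^\infty\sigma_v^\infty\bigl(N_e(t)-2R_e(\infty)\bigr).$$
*In particular, $J_e(t)/t\to\nu\sigma_u^\infty\sigma_v^\infty$.*

*Proof.* After time $\max(\tau_u,\tau_v)$, the variable $x_e$ only increases, and it tends to infinity. Once it is positive, $R_e$ is constant and $x_e=|x_e|$. Now use (2) and the law of large numbers for $N_e$. $\Box$

## 4. Discussion

The freezing described in [4] is not an effect of finite size. On $\mathbb Z^d$, arbitrarily slow Hebbian plasticity stops every spin at any temperature, and the expected time for this is finite. Each synapse is weakened only finitely often, and the number of weakening steps has a finite second moment. On tori of dimension at most three, a neuron settles in a time of order one whatever the size of the network, and the whole network settles in logarithmic time.

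Two questions remain open. For $d\ge4$ and small $\nu$ we obtain only the tail bound $t^{-3/2+\varepsilon}$ of Theorem 2. The obstacle is Lemma 7: a hyperplane section has order $T^{d-1}$ vertices, while our bound on the density of seeds is $T^{-2}$. We also do not know whether, for small $\nu$, the spins freeze on every graph of bounded degree. The averaging in Theorem 2 restricts that result to local limits.
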